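\documentclass[12pt]{article}
\usepackage{amsfonts}

\newcommand{\Aut}{\mathop{\mathrm{Aut}}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bB}{\mathbb{B}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{pf}{\par\medskip\noindent\textbf{Proof}\quad}{\par\medskip}
\newcommand{\qed}{\qquad$\Box$}

\begin{document}
\title{The transitive abelian isometry groups of Urysohn space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Urysohn space carries only one monothetic group structure, up to
isometric isomorphism, and that exactly three abstract abelian groups act on it
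faithfully and transitively. None of them is torsion-free. We also determine
the abelian groups which act faithfully with a dense orbit; in particular, the
only possible finite exponent is~$2$.
\end{abstract}

\section{Introduction}

Up to isometry there is just one complete separable metric space which contains
all separable metric spaces and in which isometries between finite subsets
extend to the whole space. This is the space $\bU$ of Urysohn~\cite{urysohn}.
We write $\Aut(\bU)$ for its isometry group, with the topology of pointwise
convergence.

Cameron and Vershik~\cite{cv} found an isometry $g$ of $\bU$ with a dense orbit,
and in fact $2^{\aleph_0}$ conjugacy classes of them. The closure of
$\langle g\rangle$ is a transitive abelian group, so $\bU$ can be made into a
\emph{monothetic} group (one with a dense cyclic subgroup). They asked about
the structure of this closure, expecting that it would vary with $g$ and would
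sometimes be torsion-free. They also showed that a dense orbit is possible for
an abelian group of exponent~$2$, but not for one of exponent~$3$.

Niemiec~\cite{n2} proved that the transitive group of exponent~$2$ is unique.
In~\cite{n} he showed that a universal group $\mathbb{G}_\infty(0)$, which goes
back to Shkarin~\cite{shkarin}, is isometric to $\bU$, while its analogues of
finite exponent greater than~$2$ are not. Codenotti and Lupini~\cite{cl}
recently proved that $\mathbb{G}_\infty(0)$ is monothetic. Doucha~\cite{doucha}
extended the theorem of Cameron and Vershik from $\bZ$ to all countable abelian
groups of infinite exponent. He conjectured that no finite exponent greater
than~$2$ can occur, a problem also raised in~\cite{n}. The question about
torsion was posed again by Cameron~\cite[Question~7.3]{cameron}.

In this paper we settle these questions. We show that \emph{the closure of
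$\langle g\rangle$ is the same for all isometries $g$ with a dense orbit, up to
conjugacy in $\Aut(\bU)$} (Theorem~\ref{unique}). It is $\mathbb{G}_\infty(0)$,
and as an abstract group it is $\bT^\bN$, where $\bT=\bR/\bZ$. Further,
\emph{the transitive abelian subgroups of $\Aut(\bU)$ are, as abstract groups,
precisely $C_2^\bN$, $\bT^\bN$ and $\bT^\bN\times C_2^\bN$}
(Theorem~\ref{three}). Finally, we find all abelian groups with a faithful
action having a dense orbit, which proves Doucha's conjecture
(Theorem~\ref{dense}), and all countable ones for which the uniqueness theorem
holds (Theorem~\ref{range}).

Our main tool is the study of the reflections $x\mapsto t-x$, by a method which
Melleray~\cite{melleray} introduced for fixed points of isometries. It rests on
the extension property of $\bU$. A real function $f$ on a finite metric space
$S$ is a \emph{Kat\v{e}tov function} if
\[|f(a)-f(b)|\le d(a,b)\le f(a)+f(b)\quad\hbox{for all }a,b\in S.\]
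A point $z$ \emph{realises} $f$ if $d(z,a)=f(a)$ for all $a\in S$. Among
non-empty complete separable metric spaces, $\bU$ is characterized as follows:
\begin{description}
\item{($*$)} Every Kat\v{e}tov function on a finite subset is realised.
\end{description}
The same condition for rational-valued functions characterizes the rational
Urysohn space $\bQ\bU$ among countable spaces with rational distances, and the
completion of $\bQ\bU$ is $\bU$. By ($*$), the space $\bU$ is geodesic, and so
connected. Applying ($*$) to $f(a)=\min_j(r_j+d(a,a_j))$ gives:
\begin{description}
\item{($**$)} Finitely many closed balls in $\bU$, with centres $a_i$ and radii
$r_i$, have a common point provided that $d(a_i,a_j)\le r_i+r_j$ for all $i,j$.
\end{description}

We write abelian groups additively. A \emph{norm} is the function $|x|=d(x,0)$
of an invariant metric, and a \emph{Urysohn group} is a normed abelian group
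isometric to $\bU$. Suppose that $A\le\Aut(\bU)$ is abelian and has a dense
orbit. For $a\in A$, the distance $d(u,au)$ is constant on this orbit, and
therefore on $\bU$. Its value $|a|$ defines a norm inducing the topology of
$A$. A Cauchy sequence in this norm converges uniformly to an isometry, so the
closure of $A$ is its completion. The orbit map takes this closure
isometrically onto a complete dense subset of $\bU$, that is, onto $\bU$. Thus
the transitive abelian subgroups of $\Aut(\bU)$ are the Urysohn groups, acting
on themselves by translation. Two of them are conjugate if and only if they are
isometrically isomorphic.

\section{Fixed points of a reflection}

Melleray~\cite{melleray} proved that, if an isometry of $\bU$ has totally
bounded orbits and fixes a point, then its fixed set is isometric to $\bU$. We
need a form of this result for involutions in which no fixed point is given and
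distances to non-fixed points are prescribed. The idea of moving in small steps
while controlling the displacement is his.

\begin{lemma}\label{fix}
Let $\sigma\in\Aut(\bU)$ satisfy $\sigma^2=1$ and $\inf_x d(x,\sigma x)=0$. Let
$f$ be a $\sigma$-invariant Kat\v{e}tov function on a non-empty finite
$\sigma$-invariant set $S$. Then $f$ is realised by a fixed point of $\sigma$.
\end{lemma}

\begin{pf}
If $f(a)=0$, then $f(\sigma a)=0$, so $a$ is fixed and realises $f$. Assume,
then, that $f>0$. We first claim:
\begin{quote}
if $0<s\le\min f$, then $f$ is realised by a point $z$ with
$d(z,\sigma z)\le2s$.
\end{quote}

Take any $z$ with $d(z,\sigma z)\le 2s$, and put
$e(z)=\max_{a\in S}|d(z,a)-f(a)|$. By invariance, $e(\sigma z)=e(z)$. For
$a\in S$, let
\[l(a)=\max\{d(z,a),d(\sigma z,a)\}-s,\qquad
h(a)=\min\{d(z,a),d(\sigma z,a)\}+s.\]
Then $l\le h$ and $h\ge s$, and the triangle inequality gives
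$h(a)+l(b)\ge d(a,b)$. Let $F=\max\{l,\min\{f,h\}\}$, so that $F(a)$ is the
point of $[l(a),h(a)]$ nearest to $f(a)$. This function is $1$-Lipschitz, and
$F\ge s$. For each $a$, either $F(a)\ge f(a)$ or $F(a)=h(a)$; hence
$F(a)+F(b)\ge d(a,b)$ in every case. Moreover, for $v\in\{z,\sigma z\}$ we have
\[0\le F(a)-s\le d(v,a)\le F(a)+s.\]
So, on giving $z$ and $\sigma z$ the value $s$, we extend $F$ to a Kat\v{e}tov
function on $S\cup\{z,\sigma z\}$. Let $z'$ realise it. Then
\[d(z',\sigma z')\le d(z',z)+d(z,\sigma z')=d(z',z)+d(\sigma z,z')=2s.\]
Since $l\le f+e(z)-s$ and $h\ge f-e(z)+s$, we also have
$e(z')\le\max\{e(z)-s,0\}$. Finitely many such steps reduce the error to zero,
and the claim follows.

Now put $s_n=2^{-n}\min f$. We choose points $z_n$ realising $f$ with
$d(z_n,\sigma z_n)\le2s_n$. The claim provides $z_0$. Given $z_n$, extend $f$ by
the value $s_n$ at $z_n$ and $\sigma z_n$. Both of these points realise $f$, so
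the extension is a $\sigma$-invariant Kat\v{e}tov function. Applying the claim
to it, with $s=s_{n+1}$, we get $z_{n+1}$ with $d(z_n,z_{n+1})=s_n$. The limit
of $(z_n)$ is the required point.\qed
\end{pf}

\begin{cor}\label{half}
Let $G$ be a Urysohn group. Then $2G$ is closed. If $t\in2G$, then any
Kat\v{e}tov function on a finite set which is invariant under $a\mapsto t-a$ is
realised by an element $x$ with $2x=t$. In particular, $t=2x$ for some $x$ with
$|x|=|t|/2$.
\end{cor}

\begin{pf}
The reflection $\sigma x=t-x$ has displacement $|t-2x|$ at $x$. So
Lemma~\ref{fix} applies whenever $t$ is in the closure of $2G$, and its fixed
points are the solutions of $2x=t$. For the last statement, use the constant
function $|t|/2$ on $\{0,t\}$.\qed
\end{pf}

The case $t=0$, where Melleray's theorem already applies, shows that
$\{x\in G:2x=0\}$ is isometric to $\bU$. So no transitive abelian group of
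isometries of $\bU$ is torsion-free.

\section{The monothetic structure of $\bU$ is unique}

\begin{theorem}\label{unique}
If $g,h\in\Aut(\bU)$ both have dense orbits, then the closures of
$\langle g\rangle$ and $\langle h\rangle$ are conjugate in $\Aut(\bU)$.
Equivalently, any two monothetic Urysohn groups are isometrically isomorphic.
\end{theorem}

In a normed abelian group, the limit $\rho(x)=\lim_{n\to\infty}|nx|/n$ exists by
subadditivity. It satisfies $\rho(x+y)\le\rho(x)+\rho(y)$ and
$\rho(kx)=|k|\rho(x)$ for $k\in\bZ$. Also $\rho(x)\le|x|$, so $\rho$ is
continuous. The theorem is an immediate consequence of the next two results.

\begin{lemma}\label{criterion}
Let $A$ be a dense subgroup of a Urysohn group $G$, and let $T$ be the torsion
subgroup of $A$. Suppose that $A/2A$ is finite and $A/T$ is cyclic (possibly
trivial). Then $2G=G$ and $\rho=0$ on $G$.
\end{lemma}

\begin{pf}
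The closure of $2A$ has finite index in $G$, so it is all of $G$ by
connectedness. By Corollary~\ref{half}, $2G=G$. Next, let $g$ generate $A$
modulo $T$. Since $\rho$ vanishes on $T$, its values on $A$ lie in the closed
discrete set $\rho(g)\bZ$. The same is then true on $G$, and connectedness
gives $\rho=0$.\qed
\end{pf}

\begin{prop}\label{backforth}
Any two Urysohn groups which satisfy $2G=G$ and $\rho=0$ are isometrically
isomorphic.
\end{prop}

\begin{pf}
Let $G$ be such a group, and let $P$ be its subgroup of elements of $2$-power
order. Given $x\in G$, we apply Corollary~\ref{half} $k$ times to find $z$ with
$2^kz=2^kx$ and $|z|=2^{-k}|2^kx|$. Then $x-z\in P$, and $|z|\to\rho(x)=0$ as
$k\to\infty$. So $P$ is dense in $G$.

Let $G'$ be a second such group, with the corresponding subgroup $P'$. Suppose
that $\phi:F\to F'$ is an isometric isomorphism between finite subgroups of $P$
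and $P'$, and let $v\in P$. We show that $\phi$ extends to
$F+\langle v\rangle$. By induction, we may suppose that $v\notin F$ and
$2v\in F$. Put $t=\phi(2v)$, and define a Kat\v{e}tov function on $F'$ by
$f(\phi(a))=|v-a|$. It is invariant under reflection, since
\[f(t-\phi(a))=|v-(2v-a)|=f(\phi(a)).\]
As $t\in G'=2G'$, it is realised by some $x$ with $2x=t$. Then
$x\in P'\setminus F'$, and the rule $v-a\mapsto x-\phi(a)$ extends $\phi$ to an
isometric isomorphism from $F+\langle v\rangle$ to $F'+\langle x\rangle$.

The same holds for $\phi^{-1}$. Going back and forth through countable dense
subsets of $P$ and $P'$, we obtain an isometric isomorphism between dense
subgroups of $G$ and $G'$. This extends to the completions.\qed
\end{pf}

We denote the monothetic Urysohn group, which exists by~\cite{cv}, by $\bM$.
Thus \emph{a Urysohn group is monothetic if and only if $2G=G$ and $\rho=0$}.
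The extension step above also works for groups of exponent~$2$, where $t=0$.
This is Niemiec's uniqueness theorem~\cite{n2}; we denote that group by~$\bB$.

The group $\mathbb{G}_\infty(0)$ is a Urysohn group with a dense subgroup
isomorphic to $\bigoplus_\bN\bQ/\bZ$ (see~\cite{n,doucha}). By
Lemma~\ref{criterion}, it is $\bM$. So its known properties belong to the
closure of $\langle g\rangle$ for \emph{every} $g$ with a dense orbit. For
example, this closure is extremely amenable~\cite{doucha}, and is a L\'evy
group~\cite{cl}.

Vershik~\cite[Theorem~6]{vershik} states that uncountably many of the
monothetic structures on $\bU$ are non-isomorphic as metric groups, and leaves
open their isomorphism as topological groups. Theorem~\ref{unique} answers the
question, and shows that the statement is correct only if the generator is
counted as part of the structure.

\section{The subgroup $2G$ is divisible}

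Throughout this section, $G$ is an arbitrary Urysohn group.

\begin{theorem}\label{line}
For each $t\in2G$ there is a continuous homomorphism $\gamma:\bR\to2G$ such that
$\gamma(1)=t$ and $|\gamma(s)|=s|t|$ for $0\le s\le1$. In particular, $2G$ is
divisible, and if $G$ has finite exponent then $2G=0$.
\end{theorem}

Corollary~\ref{half} halves $t$, but the half need not lie in $2G$. The
following lemma lets us divide by~$4$.

\begin{lemma}\label{quarter}
For each $t\in2G$ there is $z\in G$ with $|z|\le\frac1{12}|t|$ and
$|t-4z|\le\frac23|t|$.
\end{lemma}

\begin{pf}
Put $r=|t|/12$, and choose $x$ with $2x=t$ and $|x|=6r$. Since $G$ is geodesic,
$x$ is a sum of six elements of norm $r$. Attach these to the edges of the
complete graph on $\{1,2,3,4\}$, and let $a_i$ be the sum of the three elements
on the edges at $i$. Then
\[a_1+a_2+a_3+a_4=t,\qquad |a_i|\le3r,\qquad |a_i-a_j|\le4r,\]
the last because the common edge cancels. By ($**$), there is a point $z$ with
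$|z|\le r$ and $|z-a_i|\le2r$ for all $i$. Hence
$|t-4z|\le\sum_i|a_i-z|\le8r$.\qed
\end{pf}

\paragraph{Proof of Theorem~\ref{line}.}
The remainder $t-4z$ in Lemma~\ref{quarter} is again in $2G$, so the lemma can
be iterated. This gives $z_0,z_1,\ldots$ with
$|z_k|\le\frac1{12}(\frac23)^k|t|$, whose sum $z$ satisfies $4z=t$ and
$|z|\le|t|/4$. So $t_1=2z$ lies in $2G$, with $2t_1=t$ and $|t_1|\le|t|/2$.

Repeating the argument, we find $t_0=t,t_1,t_2,\ldots\in2G$ with
$2t_{k+1}=t_k$ and $|t_k|\le2^{-k}|t|$. The formula $\gamma(m/2^k)=mt_k$ defines
a homomorphism on the dyadic rationals, with Lipschitz constant at most $|t|$.
Since $2G$ is complete, it extends to $\gamma:\bR\to2G$. For $0\le s\le1$,
\[|t|\le|\gamma(s)|+|\gamma(1-s)|\le s|t|+(1-s)|t|,\]
and so $|\gamma(s)|=s|t|$. Finally, $t=n\gamma(1/n)$ for every $n\ge1$, and a
divisible group of finite exponent is trivial.\qed

\bigbreak

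We now show that $2G$, unless it is trivial, has a great deal of torsion.

\begin{prop}\label{small}
Suppose that $2G\ne0$. For any $n\ge2$ and $\epsilon>0$, the group $2G$ has a
cyclic subgroup of order $n$ whose elements all have norm less than $\epsilon$.
\end{prop}

\begin{pf}
It suffices to find an element $t\in2G$ of order~$2$ with $|t|<\epsilon$. For
then the homomorphism $\gamma$ of Theorem~\ref{line} has kernel $2\bZ$ and
values of norm at most $|t|$, and $\gamma(2/n)$ generates the required
subgroup.

Fix $c\in G$ with $2c\ne0$, and take $r>0$ with $10r\le|2c|$ and $6r<\epsilon$.
Theorem~\ref{line}, applied to $2c$, gives $u$ with $|2u|=2r$. By
Corollary~\ref{half}, applied to the set $\{0,2u,-2u\}$, there is $e$ with
$2e=0$, $|e|=4r$ and $|e\pm2u|=2r$. Put $b_1=u$ and $b_2=e-u$. Then
\[2b_1+2b_2=0,\qquad |b_1-b_2|=|2b_i|=2r,\qquad |b_1+b_2|=4r,\]
and $|c\pm b_i|\ge\frac12(|2c|-|2b_i|)\ge4r$.

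Let $R$ be the diameter of $\{\pm b_1,\pm b_2,\pm c\}$, so that $R\ge10r$. By
the estimates just made, the function with values
\[R\hbox{ at }-b_1,-b_2,-c,\qquad R+2r\hbox{ at }b_1,b_2,\qquad
R+4r\hbox{ at }c\]
is a Kat\v{e}tov function. Let $a$ realise it. Then
\[4r=|a-c|-|a+c|\le|2a|\le|a-b_1|+|a+b_1|=2R+2r.\]
Since also $d(a,b_i)=R+2r$ and $d(-a,b_i)=R$, the function with values
\[r\hbox{ at }b_1,b_2,\qquad R+3r\hbox{ at }a,\qquad R-r\hbox{ at }-a\]
is a Kat\v{e}tov function. Let $w$ realise it. Then
\[4r=|w-a|-|w+a|\le|2w|\le2|w-b_1|+|2b_1|=4r,\]
while $4w=2(w-b_1)+2(w-b_2)$ has norm at most $4r$. By Theorem~\ref{line},
there is $v\in2G$ with $2v=4w$ and $|v|\le2r$. So $t=2w-v$ lies in $2G$, and
satisfies $2t=0$ and $2r\le|t|\le6r$.\qed
\end{pf}

\section{Regular actions with a prescribed quotient}

In order to obtain Urysohn groups other than $\bM$ and $\bB$, we repeat the
construction of Doucha~\cite{doucha}, adding the requirement that a given
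homomorphism should be continuous.

\begin{prop}\label{construct}
Let $A$ be a countable abelian group of infinite exponent. Let $Q$ be either
$\bR$ or $\bB$, and let $\pi:A\to Q$ be a homomorphism with dense image. Then
$A$ has a norm which makes it isometric to $\bQ\bU$ and satisfies
$|\pi(a)|\le|a|$ for all $a\in A$.
\end{prop}

\begin{pf}
By a \emph{weight} we mean a positive rational-valued function $w$ on a finite
set $W=-W\subseteq A\setminus\{0\}$, with $w(-u)=w(u)$, such that
\begin{description}
\item{(a)} $w(u)\le\sum w(x_i)$ whenever $u=\sum x_i$ with $u,x_i\in W$;
\item{(b)} $|\pi(u)|<w(u)$ for all $u\in W$.
\end{description}
We put $w(0)=0$. There are two ways in which we shall extend a weight.

First, any pair $\pm x\ne0$ can be added to the domain. If
$x\in\langle W\rangle$, give it the least value of $\sum w(x_i)$ over all
expressions $x=\sum x_i$ with $x_i\in W$. Otherwise, give it a rational value
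exceeding $|\pi(x)|$ and all values of $w$. In both cases (a) and (b) persist.

Second, let $S\subseteq A$ be finite and non-empty, with
$S-S\subseteq W\cup\{0\}$. Let $f$ be a positive rational Kat\v{e}tov function
on $S$, for the metric $w(a-b)$. We find $y\in A$ such that $w$ can be extended
by $w(\pm(y-a))=f(a)$ for $a\in S$.

Let $m$ and $M$ be the least and greatest of the values of $w$ on $W$ and of
$f$ on $S$, and take an integer $n\ge2$ with $nm\ge M$. Let $E$ be the finite
set of sums of at most $n$ elements of $W\cup S\cup(-S)$. By (b), we have
$|\pi(a)-\pi(b)|<f(a)+f(b)$ for $a,b\in S$. Both $\bR$ and $\bB$ satisfy
($**$), so the open set
\[O=\{q\in Q:|q-\pi(a)|<f(a)\hbox{ for all }a\in S\}\]
is non-empty. We choose $y$ so that
\[\pi(y)\in O,\qquad ky\notin E\hbox{ for }1\le k\le n.\]
If $Q=\bR$, this is possible because $O\cap\pi(A)$ is infinite, and only
finitely many values of $\pi(y)$ need be avoided. If $Q=\bB$, take $y_0$ with
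$\pi(y_0)\in O$, and consider the elements $y=y_0+2z$ for $z\in A$, all of
which have $\pi(y)=\pi(y_0)$. If none were suitable, then $(2\cdot n!)z$ would
lie in a fixed finite set for all $z$, and $A$ would have finite exponent.

Since $y,2y\notin E$, the extension of $w$ is well defined, and it satisfies
(b). Suppose that (a) fails for $u=x_1+\cdots+x_l$. Then $l<n$. Collecting the
occurrences of $y$, we get $ky\in E$ for an integer $k$ with $|k|\le n$; so
$k=0$. Any two terms $y-a$ and $b-y$ on the right can be replaced by $b-a$ (or
omitted, if $a=b$) without increasing the total weight. When this has been done
as often as possible, there are two cases. Either only elements of $W$ remain,
on both sides, which is impossible. Or, up to sign, $u=y-a$ and the right-hand
side consists of one term $y-b$ together with elements of $W$ whose sum is
$b-a$. Then its weight is at least $f(b)+w(b-a)\ge f(a)$, again a
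contradiction.

Now start from the empty weight, and use the two operations in turn to deal
with all elements $x$ and all the countably many pairs $(S,f)$. The union of
the weights is a rational norm on $A$ in which every rational Kat\v{e}tov
function on a finite set is realised.\qed
\end{pf}

The completion $G$ of $A$ is a Urysohn group, and $\pi$ extends to a non-zero
homomorphism $G\to Q$ which does not increase norms. If $Q=\bB$, it follows
that $2G\ne G$. If $Q=\bR$, then $\rho(x)\ge|\pi(x)|$, so $\rho\ne0$.

\section{There are three transitive abelian groups}

We use the standard facts about divisible groups~\cite[Chapter~IV]{fuchs}. A
homomorphism into a divisible group extends from a subgroup to the whole of an
abelian group, so a divisible subgroup is a direct summand. A divisible group
is determined by its \emph{ranks}: the torsion-free rank, and the dimension of
the subgroup killed by $p$, for each prime $p$. All the ranks of $\bT^\bN$ are
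$2^{\aleph_0}$, and this group contains a copy of every abelian group of
cardinality at most~$2^{\aleph_0}$.

\begin{theorem}\label{three}
An abelian group has a faithful transitive action on $\bU$ by isometries if and
only if it is isomorphic to $C_2^\bN$, $\bT^\bN$ or $\bT^\bN\times C_2^\bN$.
The closure of the cyclic group generated by an isometry with a dense orbit is
isomorphic to $\bT^\bN$.
\end{theorem}

\begin{pf}
Let $G$ be a Urysohn group. By Theorem~\ref{line}, we have
$G\cong2G\oplus G/2G$ as abstract groups.

Suppose that $2G\ne G$. Since $2G$ is closed and $G$ is connected, the distance
to $2G$ takes all values in an interval of positive length. It is constant on
cosets, so $|G/2G|=2^{\aleph_0}$, and $G/2G\cong C_2^\bN$.

Suppose that $2G\ne0$. By Theorem~\ref{line}, the group $2G$ contains a copy of
$\bR$ or $\bT$, so its torsion-free rank is $2^{\aleph_0}$. For each prime $p$,
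the subgroup $\{x\in2G:px=0\}$ is closed, and has no isolated points by
Proposition~\ref{small}. So it has cardinality, and hence dimension,
$2^{\aleph_0}$. Thus $2G\cong\bT^\bN$.

This leaves only the three groups listed. The first occurs as $\bB$, and the
second as $\bM$, since $2\bM=\bM$. For the third, apply
Proposition~\ref{construct} to a homomorphism from $\bigoplus_\bN\bZ$ onto a
countable dense subgroup of $\bB$. The completion $G$ has $0\ne2G\ne G$.\qed
\end{pf}

In particular, the torsion subgroup of a transitive abelian group is a direct
sum of $2^{\aleph_0}$ copies of $C_2$, of $\bQ/\bZ$, or of
$C_2\oplus\bQ/\bZ$. In the monothetic case it is always the second of these.
This answers the question in~\cite{cameron}.

\section{Other abelian groups with a dense orbit}

\begin{theorem}\label{dense}
An abelian group $A$ has a faithful action on $\bU$ by isometries with a dense
orbit if and only if $\aleph_0\le|A|\le2^{\aleph_0}$ and the exponent of $A$ is
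$2$ or infinite. If the exponent is infinite, the action can be chosen so that
its closure is $\bM$. A countable abelian group acts regularly on $\bQ\bU$ by
isometries if and only if it satisfies the same conditions.
\end{theorem}

\begin{pf}
Suppose that $A$ is dense in a Urysohn group $G$. The bounds on $|A|$ are
clear. If $A$ has finite exponent, then so does $G$, and Theorem~\ref{line}
gives $2A=0$. This proves necessity, for $\bQ\bU$ as well as for $\bU$. For
countable groups, regular actions on $\bQ\bU$ were constructed in~\cite{cv} for
exponent~$2$, and in~\cite{doucha} for infinite exponent.

Assume now that $\aleph_0\le|A|\le2^{\aleph_0}$. If $A$ has exponent~$2$, it is
isomorphic to any dense subgroup of $\bB$ of the same cardinality. So let $A$
have infinite exponent. We first find a countable subgroup $A_0$ and an
embedding $\phi:A_0\to\bM$ with dense image. If $A$ has an element of infinite
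order, we simply map it to a generator of a dense cyclic subgroup.

If $A$ is a torsion group, we construct $\phi$ on an increasing sequence of
finite subgroups. Suppose that $\phi$ has been defined on $F$, and let
$y\in\bM$ and $\epsilon>0$. The orders of elements of $A/F$ are unbounded, and
$\rho(y)=0$. So there is $a\in A$ whose order $n\ge2$ modulo $F$ is so large
that $t=\phi(na)$ satisfies $|t-ny|<n\epsilon$. By Theorem~\ref{line}, there is
$z$ with $nz=t-ny$ and $|z|<\epsilon$. The group
$E=\phi(F)+\langle y+z\rangle$ is finite. By Proposition~\ref{small}, there is
an element $v$ of order $n$ with $|v|<\epsilon$ and
$\langle v\rangle\cap E=0$. Then $x=y+z+v$ has order exactly $n$ modulo
$\phi(F)$, and $nx=t$. So $a\mapsto x$ extends $\phi$ to an embedding of
$F+\langle a\rangle$, and $|x-y|<2\epsilon$. Letting $y$ run through a
countable dense set and $\epsilon$ through the positive rationals, we obtain
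$A_0$ and $\phi$.

Finally, let $D$ be a countable divisible subgroup of $\bM$ containing
$\phi(A_0)$, and write $\bM=D\oplus D'$. By Theorem~\ref{three}, all ranks of
$D'$ are $2^{\aleph_0}$. Choose homomorphisms $\phi_1:A\to D$ extending $\phi$,
and $\phi_2:A\to D'$ with kernel $A_0$. Then $\phi_1+\phi_2$ is an embedding of
$A$ in $\bM$ which extends $\phi$, and so has dense image.\qed
\end{pf}

We can now say exactly which countable groups may replace $\bZ$ in
Theorem~\ref{unique}. For exponent~$2$ the closure is always $\bB$, so only
infinite exponent need be considered.

\begin{theorem}\label{range}
Let $A$ be a countable abelian group of infinite exponent, with torsion
subgroup $T$. The following are equivalent:
\begin{description}
\item{(a)} the closures in $\Aut(\bU)$ of the images of $A$, under all faithful
actions with a dense orbit, are conjugate;
\item{(b)} $A/2A$ is finite and $A/T$ is cyclic (possibly trivial).
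\end{description}
\end{theorem}

\begin{pf}
If (b) holds, then every such closure is $\bM$, by Lemma~\ref{criterion} and
Proposition~\ref{backforth}. Suppose that (b) fails. If $A/2A$ is infinite, it
is isomorphic to a countable dense subgroup of $\bB$. If $A/T$ is not cyclic,
it embeds in $\bR$, necessarily as a dense subgroup. In either case,
Proposition~\ref{construct} gives an action whose closure $G$ has $2G\ne G$ or
$\rho\ne0$, and so is not $\bM$. But Theorem~\ref{dense} gives another action
whose closure is $\bM$.\qed
\end{pf}

So the closure is unique for $\bZ$, $\bQ/\bZ$ and the Pr\"ufer groups, but not
for $\bZ^2$ or $\bQ$. In particular, Theorem~\ref{three} is a classification of
abstract groups only. We have not classified the Urysohn groups other than
$\bM$ and $\bB$ up to isometric isomorphism.

\end{document}
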